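# Generalized eigenstate typicality of quasifree fermions: arbitrary eigenbases and the exact crossover in subsystem size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove generalized eigenstate typicality for *every* orthonormal energy eigenbasis of every translation-invariant finite-range hopping model with non-constant dispersion. On a torus of arbitrary side length $L$, most basis states that satisfy finitely many extensive constraints are close in trace distance to the generalized Gibbs ensemble on any given set of $o(\sqrt L)$ sites. The states need not be Gaussian or translation-invariant, and the scale $\sqrt L$ is optimal for this class of models. For the momentum Fock basis we determine the limiting distance itself. On a regular region of $\ell$ out of $V$ sites it equals $\operatorname{erf}(\ell/\sqrt{8V})+o(1)$, independently of dimension, dispersion, temperature and constraints. Both results extend to the open XX spin chain.

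## I. Introduction

A single energy eigenstate of a large system can look thermal to an observer who has access to only part of it. This is the content of the eigenstate thermalization hypothesis (ETH) [1]. Its weak form concerns most eigenstates rather than all of them, and is a theorem for local observables in translation-invariant eigenbases of many lattice models [2]. When further conserved quantities are prescribed, the natural reference state is a generalized Gibbs ensemble (GGE) [3].

For free fermions, Lai and Yang [4] derived such a statement at fixed energy and particle number. Riddell and Müller [5] extended it to any finite number of constraints that are linear in the mode occupations. Their result has two restrictions: the subsystem is fixed, and the eigenstates are momentum Fock states.

The first restriction has recently been studied in special models. Harrow and Huang [6] showed that the ETH fails beyond the square root of the system size in a nearly free model with random all-to-all couplings. The closest result to ours is due to Shiraishi [7, Lemma 3]. For a twisted XX ring of prime length $L$, he proves the weak ETH in trace norm on intervals of length $o(\sqrt L)$, and shows that the distance stays positive from the scale $\sqrt L$ on. His parameters are chosen so that the spectrum is nondegenerate and the reference state is effectively a product state.

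The second restriction matters because translation-invariant models are usually highly degenerate. Dabelow, Eidecker-Dunkel and Reimann [8] found that the weak ETH can then hold in one eigenbasis and fail in another. Levine and Oliveira [9] showed that superpositions of degenerate free-fermion eigenstates can have non-Gaussian reduced states, which covariance matrices do not determine. The rigorous results [10] cover all such superpositions, but they control the particle number in a region rather than its full state.

In this paper we remove both restrictions. Let $D$ be the trace distance between an eigenstate and the GGE on $\ell$ of the $V=L^d$ sites. For generalized microcanonical shells at nonzero temperature, we obtain three results.

1. For finite-range hopping with non-constant dispersion, the mean of $D^2$ over **any** energy eigenbasis of the shell is $O(\ell^2/L+\ell\ln V/V)$. No arithmetic condition on $L$ or on the couplings is needed (Theorem 1).
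2. In one dimension, **every** eigenbasis has typically $D\to1$ on intervals with $\ell\gg\sqrt{L\ln\ln L}$. The threshold exponent is therefore $1/2$ in all bases (Theorem 2).
3. In the Fock basis the threshold is $\sqrt V$, for subsystems of any shape. For regions with small boundary, typically $D=\operatorname{erf}(\ell/\sqrt{8V})+o(1)$ (Theorem 3).

The first result rests on two estimates. One bounds the effect of all superpositions by a weighted count of many-body resonances. The other bounds this count using cyclotomic fields. Such fields were used in [11] to exclude degeneracies at prime $L$. Here we allow the degeneracies and show that they are harmless.

## II. Quasifree fermionic models

Let $c_x$ be fermionic annihilation operators on $(\mathbb Z/L\mathbb Z)^d$, with momentum modes $a_k$ defined by $c_x=V^{-1/2}\sum_k e^{ik\cdot x}a_k$. The Hamiltonian and the constrained quantities are

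$$
\hat H=\sum_k\epsilon_k\,a_k^\dagger a_k,\qquad \hat Q_i=\sum_k q_i(k)\,a_k^\dagger a_k\quad(i=1,\dots,s).
$$

The $q_i$ are fixed real Riemann integrable functions, linearly independent in $L^2$. The Fock states $|n\rangle$, $n\in\{0,1\}^V$, have eigenvalues $E(n)$ and $Q_i(n)$. We say that $\hat H$ has *finite range* if

$$
\epsilon_k=\epsilon(z)=\sum_{|j|_\infty\le R}h_jz^j,\qquad z=(e^{ik_1},\dots,e^{ik_d}),
$$

where $R$ and the complex numbers $h_j=\bar h_{-j}$ do not depend on $L$.

Given intervals $W_i$, the *shell* is the set $\mathcal S=\{n:Q_i(n)\in W_i\text{ for all }i\}$. An *eigenbasis of the shell* is any orthonormal basis of $\operatorname{span}\{|n\rangle:n\in\mathcal S\}$ that consists of eigenvectors of $\hat H$.

The GGE is $\sigma=Z^{-1}\exp(-\sum_i\beta_i\hat Q_i)$. Under its weights $\sigma(n)$, the $n_k$ are independent with means $f_k=(1+e^{\beta\cdot q(k)})^{-1}$. Throughout we assume that the $\beta_i$ stay bounded as $L$ grows, so that

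$$
\eta\le f_k\le1-\eta
$$

for a fixed $\eta>0$. The letters $c,K$ denote positive constants that may change from line to line. They depend on the model and on the bound for $\beta$, but not on $L$, the subsystem or the basis.

The shell enters our estimates only through the number

$$
\Delta=\max_{n\in\mathcal S}\ \ln\frac1{|\mathcal S|\,\sigma(n)}\ \ge0 .
$$

By definition, the uniform distribution on the shell satisfies $\mathbb P_{\mathcal S}\le e^\Delta\,\mathbb P_\sigma$. Suppose that each $W_i$ contains $\bar Q_i=\operatorname{tr}\sigma\hat Q_i$ and is longer than a suitable constant; a window for the particle number may instead be a single integer. Appendix B shows that, for large $L$,

$$
\Delta\le K\ln V+\max_{n\in\mathcal S}\beta\cdot\big(Q(n)-\bar Q\big).\tag{1}
$$

Thus $\Delta=O(\ln V)$ for windows of bounded length. The same holds for windows of any larger length if $\sigma$ has maximal entropy among states with expectation values in the windows.

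Let $A$ be any set of $\ell\ge1$ sites, and put $\gamma=\ell/V$. The reduced state $\rho_A$ is the restriction of $\rho$ to the algebra $\mathfrak A_A$ generated by $c_x,c_x^\dagger$ with $x\in A$. We study

$$
D(\psi)=\tfrac12\big\|\,|\psi\rangle\langle\psi|_A-\sigma_A\big\|_1 .
$$

The truncated plane waves $\chi_k=(V^{-1/2}e^{ik\cdot x})_{x\in A}$ satisfy $\sum_k\chi_k\chi_k^\dagger=\mathbf 1$ and $\|\chi_k\|^2=\gamma$. The states $\sigma_A$ and $|n\rangle\langle n|_A$ are Gaussian, and their correlation matrices $\langle c_y^\dagger c_x\rangle$ are $C$ and $C+\delta$, where

$$
C=\sum_kf_k\chi_k\chi_k^\dagger,\qquad \delta=\sum_k\xi_k\chi_k\chi_k^\dagger,\qquad \xi_k=n_k-f_k .
$$

In particular, $\eta\le C\le1-\eta$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms of matrices.

We will use two standard tools. The first is Talagrand's inequality [12]. Under a product measure on $[0,1]^V$, a convex $\Lambda$-Lipschitz function differs from its median by more than $t$ with probability at most $4e^{-t^2/4\Lambda^2}$. Apply it to a seminorm $F(\xi)\le\Lambda|\xi|$. Integrating the tail shows that the median lies within $4\Lambda$ of $F_{\rm rms}=(\mathbb E_\sigma F^2)^{1/2}$. Hence, for $u\ge0$,

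$$
\mathbb P_{\mathcal S}\Big(|F-F_{\rm rms}|>\Lambda\big(7+2\sqrt{\Delta+u}\,\big)\Big)\le e^{-u}.\tag{2}
$$

For $F=\|\delta\|_2$ we can take $\Lambda^2=\gamma$, because the symmetric matrix $|\langle\chi_k,\chi_{k'}\rangle|^2$ has row sums $\gamma$. Moreover,

$$
\mathbb E_\sigma\|\delta\|_2^2=\sum_kf_k(1-f_k)\|\chi_k\|^4\in\big[\tfrac\eta2\gamma\ell,\ \tfrac14\gamma\ell\big].\tag{3}
$$

It follows that

$$
\mathbb P_{\mathcal S}\big(\|\delta\|_2^2>K\gamma(\ell+\Delta+u)\big)\le e^{-u}.\tag{4}
$$

The second tool is a simple measurement. For a matrix $B$ on $A$, let $\hat B=\sum_{x,y}B_{xy}c_x^\dagger c_y$. In a Gaussian state with correlation matrix $C$, Wick's theorem gives

$$
\langle\hat B\rangle=\operatorname{tr}BC,\qquad \langle\hat B^\dagger\hat B\rangle-|\langle\hat B\rangle|^2=\operatorname{tr}B^\dagger(1-C)BC\le\|B\|_2^2.\tag{5}
$$

Suppose that $B$ is Hermitian and $\operatorname{tr}B\delta>0$. Let $\Pi$ be the spectral projection onto $\hat B\ge\operatorname{tr}BC+\frac12\operatorname{tr}B\delta$. Chebyshev's inequality, applied in both states, yields

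$$
\langle n|\Pi|n\rangle-\operatorname{tr}\sigma\Pi\ \ge\ 1-\frac{8\|B\|_2^2}{(\operatorname{tr}B\delta)^2}.\tag{6}
$$

## III. Generalized eigenstate typicality in arbitrary eigenbases

### A. Transitions between Fock states

To treat superpositions, we need to know how visible an operator $|n\rangle\langle n'|$ is on $A$. Equip the algebra of all operators with the inner product $\langle O,O'\rangle=\operatorname{tr}\sigma O^\dagger O'$, and define

$$
\|Y\|_A^2=\sup_{O\in\mathfrak A_A,\ \langle O,O\rangle\le1}|\operatorname{tr}YO|^2=\sum_O|\operatorname{tr}YO|^2 .
$$

The sum runs over any orthonormal basis of $\mathfrak A_A$. Choose a basis that contains $\mathbf 1$, and note that $\langle O,O\rangle\le\|O\|^2$. For every state $\rho$ this gives

$$
\|\rho_A-\sigma_A\|_1^2\le\|\rho-\sigma\|_A^2=\|\rho\|_A^2-1 .\tag{7}
$$

We evaluate these norms in the Araki–Wyss picture [13]. The operators

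$$
u_k=\frac{a_k^\dagger}{\sqrt{1-f_k}},\qquad v_k=\frac{a_k}{\sqrt{f_k}}
$$

form an orthonormal basis of the space $\mathcal V$ spanned by all $c_x,c_x^\dagger$. Wick ordering with respect to $\sigma$ is multilinear and antisymmetric, so it defines a linear map from the exterior algebra $\bigwedge\mathcal V$ to the operators.

Contractions between different modes vanish. The wedge products of the $u_k,v_k$ are therefore mapped to the products

$$
\prod_kw_k,\qquad w_k\in\Big\{\mathbf 1,\ u_k,\ v_k,\ \frac{a_k^\dagger a_k-f_k}{\sqrt{f_k(1-f_k)}}\Big\}.\tag{8}
$$

These are orthonormal, so the map is unitary.

Let $\mathcal V_A$ be the span of the $c_x,c_x^\dagger$ with $x\in A$. Wick ordering maps $\bigwedge\mathcal V_A$ into $\mathfrak A_A$, and onto it by a dimension count. Consequently the orthogonal projection $P$ onto $\mathfrak A_A$ respects wedge products: $P(y\wedge y')=Py\wedge Py'$.

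Write $\langle n'|O|n\rangle=\langle y_{n'n},O\rangle$, so that $\|\,|n\rangle\langle n'|\,\|_A=\|Py_{n'n}\|$. Let $S_\pm=\{k:n'_k-n_k=\pm1\}$. A product (8) has a nonzero matrix element only if $w_k=u_k$ on $S_+$, $w_k=v_k$ on $S_-$, and $w_k$ is even elsewhere. Even factors commute with all other modes and act as numbers on $|n\rangle$. Hence

$$
y_{n'n}=\pm\bigwedge_{k\in S_+}\frac{u_k}{\sqrt{1-f_k}}\wedge\bigwedge_{k\in S_-}\frac{v_k}{\sqrt{f_k}}\wedge e^{\omega},\qquad
\omega=\sum_k\frac{\xi_k\,u_k\wedge v_k}{\sqrt{f_k(1-f_k)}}.\tag{9}
$$

The exponential is taken in the exterior algebra. The sum in $\omega$ may run over all $k$, because the terms with $k\in S_\pm$ are annihilated by the preceding factors. Thus $\omega$ does not depend on $n'$.

We bound the factors of (9) separately. For $w=\sum_{x\in A}(g_xc_x^\dagger+g'_xc_x)$ we have $\langle w,w\rangle\ge\eta\|g\|^2$ and

$$
\frac{|\langle u_k,w\rangle|^2}{1-f_k}=|\langle\chi_k,g\rangle|^2\le\gamma\|g\|^2 .
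$$

Therefore $\|Pu_k\|^2/(1-f_k)\le\gamma/\eta$. In the same way, $\|Pv_k\|^2/f_k\le\gamma/\eta$.

Like every two-vector, $P\omega$ has a normal form $\sum_j s_j\,e_{2j-1}\wedge e_{2j}$ with orthonormal $e_j$ and $s_j\ge0$. This gives

$$
\|e^{P\omega}\|^2=\prod_j(1+s_j^2)\le e^{\|P\omega\|^2}.
$$

The projection $P$ preserves the creation and annihilation subspaces of $\mathcal V$. So $\|P\omega\|$ is found by testing against the operators $\hat B-\operatorname{tr}BC$ with complex $B$. By (5),

$$
\|P\omega\|^2=\sup_B\frac{|\operatorname{tr}B\delta|^2}{\|(1-C)^{1/2}BC^{1/2}\|_2^2}=\big\|C^{-1/2}\delta\,(1-C)^{-1/2}\big\|_2^2=:I(n).
$$

Finally, $\|w\wedge y\|\le\|w\|\,\|y\|$ for $w\in\mathcal V$. Writing $|n-n'|_1$ for the number of modes in which $n$ and $n'$ differ, we arrive at

$$
\big\|\,|n\rangle\langle n'|\,\big\|_A^2\le\Big(\frac\gamma\eta\Big)^{|n-n'|_1}e^{I(n)},\qquad I(n)\le\eta^{-2}\|\delta\|_2^2 .\tag{10}
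$$

Each changed mode costs a factor of order $\ell/V$, and the dimension $2^\ell$ of the subsystem does not appear.

### B. Summing over an eigenbasis

Let $\{\psi_\alpha\}$ be an eigenbasis of the shell. Within each energy eigenspace, the squared diagonal entries of an operator sum to at most its squared Hilbert–Schmidt norm, as in [8]. Hence

$$
\sum_\alpha|\langle\psi_\alpha|O|\psi_\alpha\rangle|^2\le\sum_{\substack{n,n'\in\mathcal S\\E(n)=E(n')}}|\langle n'|O|n\rangle|^2 .
$$

Sum over an orthonormal basis of $\mathfrak A_A$, and use (7) and (10). The result is

$$
1+\frac4{|\mathcal S|}\sum_\alpha D(\psi_\alpha)^2\le\mathcal R(\gamma/\eta)\ \mathbb E_{\mathcal S}\,e^{I},\qquad
\mathcal R(x)=\sum_{\substack{m\in\{0,\pm1\}^V\\ \sum_km_k\epsilon_k=0}}x^{|m|_1}.\tag{11}
$$

This holds for any dispersion. For finite range and non-constant $\epsilon$, Appendix A proves that for all sufficiently large $L$,

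$$
\mathcal R(x)\le\exp\big(K(xV)^2/L\big)\qquad\text{if }1\le xV\le L^{2/3}.\tag{12}
$$

Suppose that $\ell^2/L+\gamma\Delta$ is below a sufficiently small constant. Then $L$ is large, and (12) gives $\mathcal R(\gamma/\eta)\le1+K\ell^2/L$. Integrating the tail bound (4) gives $\mathbb E_{\mathcal S}e^I\le1+K\gamma(\ell+\Delta)$. We insert both into (11). In the remaining case we simply use $D\le1$. This proves our main result.

**Theorem 1.** *Let $\hat H$ have finite range and non-constant dispersion. For every $L$, every set $A$ of $\ell$ sites, and every eigenbasis $\{\psi_\alpha\}$ of the shell,*

$$
\frac1{|\mathcal S|}\sum_\alpha D(\psi_\alpha)^2\le K\Big(\frac{\ell^2}L+\frac{\ell\Delta}V\Big).
$$

For $\Delta=O(\ln V)$ and $\ell=o(\sqrt L)$, all but a vanishing fraction of the basis states are thus indistinguishable from the GGE on $A$. For fixed $A$ it suffices that $\Delta=o(V)$. The comparison is made directly with the GGE whose charges lie in the windows, so the identification of Lagrange multipliers left open in [5] is not needed.

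### C. Optimality

The dispersion must be non-constant. For a flat band without constraints, the position Fock states form an eigenbasis with $D=1/2$ on a single site.

We now show that in one dimension no basis can improve the exponent $1/2$. Let $A=\{1,\dots,\ell\}$ with $\ell<L$, and let $\Delta=O(\ln L)$. Assume that $\ell^2\varphi(L)/L^2\to\infty$, where $\varphi$ is Euler's function.

Appendix A provides an integer $r_0$, independent of $L$, with the following property. If $a\equiv1\pmod{r_0}$ and $\gcd(a,L)=1$, there is a field automorphism that fixes all $h_j$ and sends every $L$th root of unity $z$ to $z^a$. It maps $E(n)$ to $\sum_zn_z\epsilon(z^a)$. The energy therefore determines all of these further charges.

Let $U\subset\mathbb R^L$ be the span of the vectors $(\epsilon(z^a))_z$ for those $a$ with $1\le a\le\ell/2R$. They are trigonometric polynomials of distinct degrees at most $\ell/2<L/2$, so they are linearly independent. Inclusion–exclusion over the prime factors of $L$ gives

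$$
\dim U\ge\frac{\ell\,\varphi(L)}{2Rr_0L}-L^{o(1)}\ge\frac{c\,\ell\,\varphi(L)}L\gg\ln L .
$$

Here we used that $L$ has $L^{o(1)}$ divisors and that $\varphi(L)\ge cL/\ln\ln L$ [14].

The orthogonal projection $\xi'$ of $\xi$ onto $U$ depends only on $E(n)$. Since $\mathbb E_\sigma|\xi'|^2\ge\frac\eta2\dim U$, inequality (2) with $\Lambda=1$ shows that $\gamma|\xi'|^2\to\infty$ in $\mathbb P_{\mathcal S}$-probability.

Write $\xi'_k=\sum_{|j|\le\ell/2}t_je^{ikj}$, with $t_j=0$ for larger $|j|$, and define the Hermitian matrix

$$
B_{xy}=\frac{\ell\,t_{y-x}}{\ell-|x-y|}\qquad(x,y\in A).
$$

Then $\langle\chi_k,B\chi_k\rangle=\gamma\xi'_k$. Together with Parseval's identity, this gives

$$
\operatorname{tr}B\delta=\gamma|\xi'|^2,\qquad\|B\|_2^2\le2\ell\sum_j|t_j|^2=2\gamma|\xi'|^2 .
$$

So the left side of (6) tends to one in probability. The projection $\Pi=\Pi_E$ depends only on the energy, and therefore

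$$
\sum_\alpha\langle\psi_\alpha|\Pi_{E_\alpha}|\psi_\alpha\rangle=\sum_{n\in\mathcal S}\langle n|\Pi_{E(n)}|n\rangle
$$

for every eigenbasis. Since $D(\psi_\alpha)\ge\langle\psi_\alpha|\Pi_{E_\alpha}|\psi_\alpha\rangle-\operatorname{tr}\sigma\Pi_{E_\alpha}$, we have shown the following.

**Theorem 2.** *In the setting of Theorem 1, let $d=1$ and $\Delta=O(\ln L)$. Let $A$ be an interval of length $\ell<L$ with $\ell\gg L/\sqrt{\varphi(L)}$, which holds whenever $\ell\gg\sqrt{L\ln\ln L}$. Then $|\mathcal S|^{-1}\sum_\alpha D(\psi_\alpha)\to1$, uniformly over all eigenbases of the shell.*

## IV. The crossover for Fock eigenstates

We now draw $n$ uniformly from the shell and write $D=D(|n\rangle)$. The dimension and the dispersion are arbitrary. Equations (7) and (10) give $4D^2\le e^I-1$. Since $D\le1$, this implies $D^2\le I$, and (4) yields

$$
\mathbb P_{\mathcal S}\Big(D^2>K\,\frac{\ell(\ell+\Delta+u)}V\Big)\le e^{-u}.\tag{13}
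$$

For the rest of this section, assume $\Delta=o(\sqrt V)$. By passing to subsequences, we may suppose that $\beta$ converges and that $\ell/\sqrt V\to\kappa\in[0,\infty]$.

If $\kappa=0$, then $D\to0$ in probability by (13). If $\kappa=\infty$, then (2) and (3) give $\|\delta\|_2\to\infty$ in probability, and (6) with $B=\delta$ gives $D\to1$. It remains to treat $0<\kappa<\infty$.

### A. Typical correlation matrices

Put $T=(C(1-C))^{-1/2}$ and $I'=\|T^{1/2}\delta\,T^{1/2}\|_2^2$. The four quantities $\|\delta\|_2$, $\|\delta\|$, $\sqrt I$ and $\sqrt{I'}$ are seminorms of $\xi$ with $\Lambda^2\le K\gamma$. Since $\gamma(1+\Delta)\to0$, inequality (2) shows that each differs from its root mean square by $o(1)$, with probability tending to one.

By (3), the quantities $\|\delta\|_2^2$, $I$ and $I'$ then lie between $c\kappa^2$ and $K\kappa^2$. In $\mathbb E_\sigma\operatorname{tr}\delta^4$ only terms with paired indices survive, so

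$$
\mathbb E_\sigma\|\delta\|^4\le\mathbb E_\sigma\operatorname{tr}\delta^4\le3\gamma^2\sum_{k,k'}|\langle\chi_k,\chi_{k'}\rangle|^2=3\gamma^2\ell\to0 .
$$

Hence $\|\delta\|\to0$ on the same event. We fix an arbitrary sequence of configurations from these typical events, and write $\rho_A=|n\rangle\langle n|_A$.

### B. Bounds on the trace distance

The following argument is in the spirit of local asymptotic normality [15]. Let $B$ be Hermitian with $\|B\|_2=O(1)$ and $\|B\|\to0$. In a Gaussian state, $\langle e^{t\hat B}\rangle=\det(1+C(e^{tB}-1))$ [16]. Expanding the logarithm at fixed real $t$ gives

$$
\ln\langle e^{t\hat B}\rangle=t\operatorname{tr}BC+\tfrac12t^2\operatorname{tr}B(1-C)BC+O\big(\|B\|\,\|B\|_2^2\big).\tag{14}
$$

Along any subsequence on which its variance converges, $\hat B-\langle\hat B\rangle$ therefore tends to a normal variable, and all exponential moments converge.

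For a lower bound, measure $\hat B$ with $B=T\delta T$. Its means in $\rho_A$ and $\sigma_A$ differ by $I'$. Its variance is $I$ in $\sigma_A$ and $I+O(\|\delta\|)$ in $\rho_A$. Testing whether the outcome exceeds the midpoint of the two means gives

$$
D\ge\operatorname{erf}\big(I'/\sqrt{8I}\,\big)-o(1).\tag{15}
$$

For an upper bound, we use the likelihood ratio $e^X=\sigma_A^{-1/2}\rho_A\sigma_A^{-1/2}$ that underlies the maximal quantum $f$-divergences [17]. Splitting $e^X-1$ into its positive and negative parts shows that

$$
2D=\big\|\sigma_A^{1/2}(e^X-1)\sigma_A^{1/2}\big\|_1\le\operatorname{tr}\sigma_A|e^X-1| .
$$

Up to normalization, $\sigma_A$ is the multiplicative second quantization of $G=C/(1-C)$. Likewise $\rho_A$ is that of $G'=(C+\delta)/(1-C-\delta)$. Hence $X=\hat M+\text{const}$, where $e^M=G^{-1/2}G'G^{-1/2}$. Because

$$
G'-G=(1-C-\delta)^{-1}\delta\,(1-C)^{-1},
$$

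we have $\|M\|_2=O(1)$ and $\|M\|\to0$, so (14) applies.

Pass to a subsequence on which the variance of $X$ in $\sigma_A$ tends to some $v$. The normalization $\operatorname{tr}\sigma_Ae^X=1$ forces the limiting mean to be $-v/2$. Gaussian integration then gives

$$
\tfrac12\operatorname{tr}\sigma_A|e^X-1|\to\operatorname{erf}\sqrt{v/8},\qquad\operatorname{tr}\sigma_Ae^{2X}\to e^v .
$$

On the other hand, the definition of $\|\cdot\|_A$ and (10) give

$$
\operatorname{tr}\sigma_Ae^{2X}=\operatorname{tr}\rho_A\sigma_A^{-1}\rho_A=\big\|\,|n\rangle\langle n|\,\big\|_A^2\le e^I .
$$

Thus $v\le I+o(1)$, and

$$
D\le\operatorname{erf}\sqrt{I/8}+o(1).\tag{16}
$$

### C. Regions with small boundary

Let $\partial A$ be the set of sites of $A$ with a neighbor outside $A$, and suppose that $|\partial A|=o(\ell)$. We show that the bounds (15) and (16) then coincide.

Both $I$ and $I'$ have the form $\|g_1(C)\,\delta\,g_2(C)\|_2^2$, where $g_1,g_2$ are Lipschitz on $[\eta,1-\eta]$ and $g_1(f)^2g_2(f)^2=1/(f(1-f))$. Put $r_k=\|(C-f_k)\chi_k\|\le\sqrt\gamma$. By the spectral theorem, $\|g_i(C)\chi_k-g_i(f_k)\chi_k\|\le Kr_k$. The $\sigma$-mean of either quantity is therefore

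$$
\sum_kf_k(1-f_k)\|g_1(C)\chi_k\|^2\|g_2(C)\chi_k\|^2=\sum_k\|\chi_k\|^4+O\Big(\gamma^{3/2}\sum_kr_k\Big).\tag{17}
$$

The occupations $f_k$ have cancelled from the leading term. This is the origin of the universality.

Let $\tilde C$ be the correlation matrix of $\sigma$ on the whole lattice. Expanding the squares gives

$$
\sum_kr_k^2=\sum_kf_k^2\|\chi_k\|^2-\operatorname{tr}C^2=\|\mathbf 1_{A^c}\tilde C\,\mathbf 1_A\|_2^2 .
$$

Since $\beta$ converges, $f_k=f(k)+o(1)$ uniformly, with a Riemann integrable function $f$. Approximate $f$ to accuracy $\varepsilon$ in normalized $L^2$ norm by a trigonometric polynomial. The polynomial corresponds to a matrix of finite range, which contributes $O_\varepsilon(|\partial A|^{1/2})$ to the Hilbert–Schmidt norm above. By convergence of Riemann sums, the remainder contributes at most $(K\varepsilon+o(1))\sqrt\ell$.

Hence $\sum_kr_k^2=o(\ell)$. By Cauchy–Schwarz, the error in (17) is $o(\gamma^{3/2}\sqrt{V\ell})=o(\ell^2/V)$. The leading term is $\ell^2/V$, so both $I$ and $I'$ tend to $\kappa^2$. Together with (15) and (16), this completes the proof of the following statement.

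**Theorem 3.** *Let $|n\rangle$ be a uniformly random Fock state of the shell, for any dispersion in any dimension. Then (13) holds. If $\Delta=o(\sqrt V)$, then for any sequence of subsystems, with probability tending to one,*

$$
\operatorname{erf}\big(c\,\ell/\sqrt V\big)-o(1)\le D\le\operatorname{erf}\big(K\ell/\sqrt V\big)+o(1).
$$

*If in addition $|\partial A|=o(\ell)$, then*

$$
D-\operatorname{erf}\Big(\frac{\ell}{\sqrt{8V}}\Big)\longrightarrow0\quad\text{in probability}.\tag{18}
$$

This also shows that the scale $\sqrt L$ in Theorem 1 cannot be improved in any dimension. Take $\epsilon_k=\cos k_1$ and no constraints. The model consists of decoupled chains, and the products of their Fock states form an eigenbasis. On an interval inside one chain, Theorem 3 with $d=1$ gives $D=\operatorname{erf}(\ell/\sqrt{8L})+o(1)$.

## V. Application to the XX model

The numerical example of [5] is the open chain

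$$
\hat H=J\sum_{x=1}^{L-1}\big(S_x^XS_{x+1}^X+S_x^YS_{x+1}^Y\big)-\lambda\sum_{x=1}^LS_x^Z,\qquad J\ne0,
$$

which lies outside the periodic setting treated analytically there. Let $A=\{1,\dots,\ell\}$. The Jordan–Wigner transformation identifies the spin algebra of $A$ with $\mathfrak A_A$. Up to an additive constant, $\hat H$ becomes quasifree, with

$$
\epsilon_k=J\cos k-\lambda,\qquad\chi_k(x)=\sqrt{\tfrac2{L+1}}\sin kx,\qquad k=\tfrac{\pi j}{L+1},\quad j=1,\dots,L .
$$

Only a few changes to our arguments are needed. Appendix B applies with Riemann sums over $[0,\pi]$. The proof of Theorem 1 uses the modes only through $\sum_k\chi_k\chi_k^\dagger=\mathbf 1$ and $\|\chi_k\|^2\le\gamma$, which now holds with $\gamma=2\ell/(L+1)$. The energies form a subfamily of those of a ring of length $2(L+1)$. So $\mathcal R$ is at most the resonance sum of that ring, which is bounded by (12).

For Theorem 3 we also need the leading term of (17), which determines the order of (3) as well. We have $\sum_k\|\chi_k\|^2=\ell$ and $\|\chi_k\|^2=(\ell-\sum_{x\le\ell}\cos2kx)/(L+1)$. Parseval's identity gives

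$$
0\le\sum_k\|\chi_k\|^4-\frac{\ell^2}L\le\sum_k\Big(\|\chi_k\|^2-\frac\ell{L+1}\Big)^2\le\frac\ell{L+1}.
$$

In the boundary estimate we approximate $f$ by a polynomial in $\cos k$. This corresponds to a polynomial in the tridiagonal hopping matrix, which again has finite range.

Thus Theorem 1 holds for every eigenbasis of the open XX chain, at every length and field. Its typical Fock eigenstates obey (18) with $V=L$.

## VI. Conclusions

We have shown that generalized eigenstate typicality in finite-range hopping models with non-constant dispersion does not depend on how the degeneracies are resolved. It holds in trace norm on $o(\sqrt L)$ sites in every eigenbasis, and in one dimension it fails in every eigenbasis slightly above this scale. For Fock eigenstates, the whole transition from thermal to perfectly distinguishable is described by the parameter-free law (18).

Some questions remain open. Theorems 1 and 2 leave a gap of a factor $\sqrt{L/\varphi(L)}$, which is bounded when $L$ has a bounded number of prime factors and is $O(\sqrt{\ln\ln L})$ in general. For $d\ge2$, Theorem 1 is optimal over the class of models, but a particular model may allow larger subsystems. Equation (11) gives a sufficient condition for this in terms of its resonances. Finally, the constant obtained in Appendix A is very large, and we have not tried to optimize it.

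## Appendix A: Counting resonances

We prove (12). The idea is to cut momentum space into small blocks, and to group the blocks into classes within which different blocks cannot resonate with each other.

**Fields.** Let $\mu_M$ be the group of $M$th roots of unity, and let $\mathbb F_0$ be the field generated over $\mathbb Q$ by the $h_j$. Subfields of finitely generated fields are finitely generated [18]. The intersection of $\mathbb F_0$ with the union of all cyclotomic fields is therefore a number field $\mathbb K$, contained in some $\mathbb Q(\mu_{r_0})$. For every multiple $M$ of $r_0$, restriction gives an isomorphism [18]

$$
\operatorname{Gal}\big(\mathbb F_0(\mu_M)/\mathbb F_0\big)\cong\operatorname{Gal}\big(\mathbb Q(\mu_M)/\mathbb K\big).
$$

With $M=r_0L$ this yields the automorphisms used in Sec. III C. It also shows that $[\mathbb F_0(\mu_M):\mathbb F_0]=\varphi(M)/[\mathbb K:\mathbb Q]$.

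Put

$$
y=\tfrac18\log_2L,\qquad r=r_0\prod_{p\le y}p,\qquad \mathbb F=\mathbb F_0(\mu_r),
$$

where $p$ runs over primes. The bound $\prod_{p\le y}p\le4^y$ [14] gives $r\le r_0L^{1/4}$. At most $\ln L/\ln y$ primes larger than $y$ divide $L$, so

$$
[\mathbb F(\mu_{rL}):\mathbb F]=\frac{\varphi(rL)}{\varphi(r)}=L\prod_{p\mid L,\ p\nmid r}\Big(1-\frac1p\Big)\ge L\Big(1-\frac{\ln L}{y\ln y}\Big)=(1-o(1))L .
$$

The group $\mathcal G=\mu_{rL}/\mu_r$ is cyclic of order $L$, and roots of unity in the same coset are proportional over $\mathbb F$. Since $\mu_{rL}$ spans $\mathbb F(\mu_{rL})$, there is a set $\mathcal B\subset\mathcal G$ of size $(1-o(1))L$ whose representatives are linearly independent over $\mathbb F$. Every translate $\tau\mathcal B$ has the same property.

**Blocks and layers.** Identify the momenta with $z\in\mu_L^d$, and put $g=\gcd(r,L)\le r_0L^{1/4}$. A *block* is a coset of $\mu_g^d$. For a block $b$ and an exponent $j$, the class $b^j\in\mathcal G$ of $z^j$ does not depend on the choice of $z\in b$. Exponents will always satisfy $|j|_\infty\le R$.

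Choose $\tau\in\mathcal G$ uniformly at random. For large $L$, a given block has all of its $(2R+1)^d$ powers, including $b^0=1$, in $\tau\mathcal B$ with probability at least $1/2$. For any collection of blocks, some $\tau$ therefore works for at least half of them.

Remove these blocks and repeat. We obtain *layers* $i=1,2,\dots$, at most $1+\log_2V$ in number. Layer $i$ contains at most $2^{1-i}V$ momenta, and all powers of its blocks lie in a single translate of $\mathcal B$.

**Classes.** The blocks form a product of $d$ cyclic groups of order $L/g$. For $j\neq0$, the map $b\mapsto b^j$ has fibers of size at most $R(L/g)^{d-1}$. To see this, fix all coordinates of $b$ except one whose exponent is nonzero.

Call $b$ *exceptional* if $b^j=1$ for some $j\neq0$. Call distinct blocks $b,b'$ *adjacent* if $b^j=b'^{j'}$ for some nonzero $j,j'$. Both the number of exceptional blocks and the number of neighbors of any block are $O((L/g)^{d-1})$.

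By greedy coloring, each layer splits into at most $\nu=K(L/g)^{d-1}$ *classes*. Each class $\mathcal C$ is either a single exceptional block or a union of pairwise non-adjacent, non-exceptional blocks. Put $e_{\mathcal C}=0$ in the first case and $e_{\mathcal C}=h_0$ in the second. For integers $m_z$ we then have

$$
\sum_{z\in\mathcal C}m_z\epsilon(z)=0\quad\Longrightarrow\quad\sum_{z\in b}m_z\big(\epsilon(z)-e_{\mathcal C}\big)=0\ \text{ for every block }b\subset\mathcal C.\tag{A1}
$$

This is trivial in the first case. In the second, the sum belonging to $b$ lies in the $\mathbb F$-span of representatives of $\{b^j:j\ne0\}$, and the remaining term $h_0\sum_zm_z$ lies in $\mathbb F\cdot1$. These sets of powers are disjoint for different blocks and do not contain $1$. Together with $1$ they lie in one independent set, so every term vanishes separately.

Give a class in layer $i$ the weight $p_{\mathcal C}=\nu\,i(i+1)$. If $|\mathcal C|$ denotes its number of momenta, then

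$$
\sum_{\mathcal C}\frac1{p_{\mathcal C}}\le1,\qquad p_{\mathcal C}\le K\nu\ln^2L,\qquad\sum_{\mathcal C}p_{\mathcal C}|\mathcal C|\le16\,\nu V .\tag{A2}
$$

**Time averages.** Let an overline denote the infinite-time average over $t$. For large $L$ we have $x\le1/2$. Hölder's inequality, with $\lambda_{\mathcal C}=2xp_{\mathcal C}$, then gives

$$
\mathcal R(x)=\overline{\prod_z\big(1+2x\cos t\epsilon(z)\big)}\le\overline{e^{2x\sum_z\cos t\epsilon(z)}}\le\prod_{\mathcal C}\Big(\overline{e^{\lambda_{\mathcal C}\sum_{z\in\mathcal C}\cos t\epsilon(z)}}\Big)^{1/p_{\mathcal C}} .
$$

For $\lambda>0$, the function $e^{\lambda\cos\theta}$ has positive, summable Fourier coefficients. Each average on the right is therefore a sum of positive terms, indexed by the integer relations within $\mathcal C$. By (A1), each such term also occurs in the corresponding product over blocks. Hence

$$
\overline{e^{\lambda\sum_{z\in\mathcal C}\cos t\epsilon(z)}}\le\prod_{b\subset\mathcal C}\overline{e^{\lambda Y_b}},\qquad Y_b(t)=\sum_{z\in b}\cos t\big(\epsilon(z)-e_{\mathcal C}\big).
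$$

We now use that $\epsilon$ is non-constant. A nonzero polynomial of total degree at most $2Rd$ has at most $2Rd\,N^{d-1}$ zeros on a grid with $N$ points per axis (the Schwartz–Zippel lemma). So $\epsilon$ takes any given value at most $Kg^{d-1}$ times on a block, and at most $KL^{d-1}$ times in total.

The mean $\overline{Y_b}$ counts the $z\in b$ with $\epsilon(z)=e_{\mathcal C}$. The mean $\overline{Y_b^2}$ is at most the number of pairs in $b$ with $\epsilon(z)-e_{\mathcal C}=\pm(\epsilon(z')-e_{\mathcal C})$. Thus

$$
\sum_b\overline{Y_b}\le KL^{d-1},\qquad\overline{Y_b^2}\le Kg^{2d-1}.
$$

For $xV\le L^{2/3}$ and large $L$, (A2) gives

$$
\lambda_{\mathcal C}|Y_b|\le\lambda_{\mathcal C}\,g^d\le K\,\frac{xV\,g\ln^2L}L\le KL^{-1/12}\ln^2L\le1 .
$$

Using $e^u\le1+u+u^2$ for $|u|\le1$, we obtain $\ln\overline{e^{\lambda_{\mathcal C}Y_b}}\le\lambda_{\mathcal C}\overline{Y_b}+K\lambda_{\mathcal C}^2g^{2d-1}$. A class contains $|\mathcal C|/g^d$ blocks, so altogether

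$$
\ln\mathcal R(x)\le KxL^{d-1}+Kx^2g^{d-1}\sum_{\mathcal C}p_{\mathcal C}|\mathcal C|\le K\,\frac{xV+(xV)^2}L .
$$

Since $xV\ge1$, this is (12).

## Appendix B: Size of the shell

We prove (1). Let $X=Q(n)-\bar Q=\sum_kq(k)\xi_k\in\mathbb R^s$. By linear independence of the $q_i$, its covariance matrix under $\sigma$ lies between $cV$ and $KV$ for large $L$. From

$$
|\mathbb E_\sigma e^{i\theta\xi_k}|^2=1-4f_k(1-f_k)\sin^2(\theta/2)
$$

we get $|\mathbb E_\sigma e^{it\cdot X}|\le e^{-cV|t|^2}$ on a fixed ball $|t|\le t_0$.

Choose a nonzero Schwartz function $0\le\phi_0\le1$ whose Fourier transform is supported in this ball. Put $\phi(y)=(1-|y|^2/w^2)\phi_0(y)$, with $w$ so large that $\int\phi>0$. Then $\phi\le\mathbf 1_{|y|\le w}$, and $\hat\phi$ is supported in the same ball. For bounded shifts $y$ and large $L$,

$$
\mathbb P_\sigma(|X-y|\le w)\ge\int\frac{d^st}{(2\pi)^s}\,\hat\phi(t)\,e^{-it\cdot y}\,\mathbb E_\sigma e^{it\cdot X}\ge cV^{-s/2}.
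$$

For the last step, substitute $t=t'/\sqrt V$. Along any subsequence on which the covariance divided by $V$ converges, the central limit theorem and dominated convergence show that $V^{s/2}$ times the integral tends to a positive multiple of $\hat\phi(0)$.

Suppose that the windows have length at least $2w(1+\max_i\sup|q_i|)$. We can then choose a bounded $y$ such that each $\bar Q_i+y_i$ lies in $W_i$, at distance at least $w(1+\max_i\sup|q_i|)$ from its ends. All configurations with $|X-y|\le w$ then belong to $\mathcal S$.

If the particle number is fixed exactly, set its shift to zero and correct each configuration by adding or removing at most $w$ particles. The other charges stay in their windows. This map is at most $(V+1)^w$-to-one and changes $\sigma(n)$ by a bounded factor.

In either case, $\mathcal S$ contains a set of $\sigma$-probability at least $V^{-K}$ on which $X$ is bounded. If $S(\sigma)$ denotes the entropy of $\sigma$, then

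$$
-\ln\sigma(n)=S(\sigma)+\beta\cdot X(n).
$$

It follows that $|\mathcal S|\ge e^{S(\sigma)}V^{-K}$, which gives (1).

Finally, suppose that $\sigma$ has maximal entropy among states with expectation values in the windows. For $n\in\mathcal S$, the states $(1-\theta)\sigma+\theta|n\rangle\langle n|$ satisfy the same constraints. The derivative of their entropy at $\theta=0$ is $\beta\cdot X(n)$, which must therefore be nonpositive. The last term of (1) can then be dropped.
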